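\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\def\F{\mathbb F}
\def\Fq{\mathbb F_q}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\def\rk{{\rm rk}}
\def\wt{{\rm wt}}
\def\tr{{\rm tr}}
\def\eps{\varepsilon}

\title{List decoding of punctured maximum sum-rank distance codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the codes obtained by puncturing each block of a linear sum-rank metric code with a random matrix over the base field. We prove that if the blocks of any maximum sum-rank distance code are cut to a small constant fraction of their length, then with high probability the resulting code approaches the generalized Singleton bound for list decoding. The base field and the number of blocks are arbitrary, and no block is discarded. As a consequence, linearized Reed--Solomon codes with random evaluation points achieve list decoding capacity, with an extension degree which is linear in the block length and independent of the number of blocks.
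\end{abstract}

\section{Introduction}

Let $\F=\F_{q^m}$, $q$ a prime power. The {\em rank} $\rk(z)$ of a row vector $z$ over $\F$ is the dimension of the $\Fq$-space spanned by its entries. Equivalently, it is the codimension of the space of all column vectors $g$ over $\Fq$ with $zg=0$. A word $c=(c_1,\ldots,c_t)$ of $(\F^N)^t$ consists of $t$ {\em blocks} of length $N$, and its {\em sum-rank weight} is $\wt(c)=\sum_b\rk(c_b)$. This weight defines the rank metric when $t=1$ and the Hamming metric when $N=1$. By a {\em code} we always mean an $\F$-subspace of $(\F^N)^t$.

The minimum distance of a code of dimension $k$ is at most
\[
tN-k+1,
\]
and the code is a {\em maximum sum-rank distance} (MSRD) code when equality holds \cite{mp}.

The best known MSRD codes are due to Mart\'\i nez-Pe\~nas \cite{mp}. Let $t<q$ and take $\alpha_1,\ldots,\alpha_t\in\F^*$ with distinct norms over $\Fq$. For $f=(f_0,\ldots,f_{k-1})\in\F^k$ set
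\[
f_{\alpha}(x)=\sum_{i=0}^{k-1}f_i\,\alpha^{(q^i-1)/(q-1)}x^{q^i}.
\]
The $b$-th block of the codeword of $f$ lists the values of $f_{\alpha_b}$ at $N$ given $\Fq$-independent elements of $\F$. For $k\le tN$ this is an MSRD code, called a {\em linearized Reed--Solomon code}. These codes have been applied to multishot network coding \cite{mk1} and to distributed storage \cite{mk2}. Their advantage over Gabidulin codes is that $m$ has to cover only the length of one block, rather than the length of the whole word.

A code of total length $n$ is $(\rho,L)$-{\em list decodable} if no ball of radius $\rho n$ contains more than $L$ codewords. The sum-rank weight never exceeds the Hamming weight, so the {\em generalized Singleton bound} \cite{st} applies: for $q^m>L$, the radius $\rho$ is at most $\frac{L}{L+1}(1-k/n)$, up to a term which vanishes as $n$ grows. A family of codes {\em achieves capacity} if it reaches the radius $1-k/n-\eps$ with lists of bounded size.

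Both extreme cases are well understood for random evaluation points. Reed--Solomon codes achieve capacity \cite{bgm}, also over fields of polynomial size \cite{gz} and of linear size \cite{agl}. Some Gabidulin codes have exponential lists just beyond half their distance \cite{rw}, but random Gabidulin codes achieve capacity \cite{gxyz}. Very recently, Yuan and Zhu \cite{yz} proved this for every $q$ with $m=O(n/\eps^2)$. Their codes are also MSRD and list decodable for any division into blocks, at the price of an extension degree larger than the total length.

Much less is known between the extremes. Puchinger and Rosenkilde \cite{pr} showed that many linearized Reed--Solomon codes have exponential lists above the Johnson radius, and that some cannot be list decoded beyond half their distance. The positive results we know of concern folded codes \cite{hb} and subcodes \cite{syz}.

Let $\cC\subseteq(\F^N)^t$ be a code and let $X=(X_1,\ldots,X_t)$, where $X_b$ is an $N\times\eta$ matrix over $\Fq$. We write $cX=(c_1X_1,\ldots,c_tX_t)$ and call $\cC X=\{cX:c\in\cC\}$ the {\em punctured code}. It has block length $\eta$ and total length $n=t\eta$. The puncturing is {\em random} if the entries of $X$ are independent and uniform in $\Fq$. For a linearized Reed--Solomon code with $N=m$, this amounts to choosing $\eta$ random evaluation points in each block. We consider the following problem.

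\medskip
\noindent{\em Do random puncturings of MSRD codes, and of linearized Reed--Solomon codes in particular, achieve capacity when $N$ and $m$ are only proportional to $\eta$?}
\medskip

The recent preprint \cite{ugm} treats random puncturings of arbitrary maximum rank distance codes, and raises the one-block version of this question. Our main concern is the case of many blocks, where a new difficulty appears. A block is then much shorter than the dimension of the code, so the random columns of a generator matrix are confined to small subspaces and cannot be treated as generic vectors. Nor is there any randomness in the choice of the blocks.

We answer the question affirmatively. For all $L$ and $\eps$ there is a constant $\delta>0$ such that, if $N\ge2\eta/\delta$ and $n\ge1/\delta$, a random puncturing of any MSRD code is $\bigl(\frac L{L+1}(1-k/n-\eps),L\bigr)$-list decodable with probability at least $1-q^{-\eta n}$. The proof uses nothing about the code except the ranks of the blocks of its codewords.

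In Section \ref{sec2} we attach a system of linear equations to a list which is too large. This adapts the partition-connected agreement hypergraphs of \cite{glstw,agl} and the agreement subspaces of \cite{gxyz}. The lower bound on the rank by means of a flag is close to an argument in \cite{cz}, and the subspaces which we call fibres play the role of the evaluation spans in \cite{lms}. In Section \ref{sec3} we estimate the rank of the equations of one block. In Section \ref{sec4} we show that the whole system has few solutions, except with very small probability. Here the main tool is a canonical subspace of solutions whose fibres, on a small sample of blocks, rarely change when one block is removed. In Section \ref{sec5} we eliminate the remaining solutions by revealing columns one at a time, as in \cite{gz,agl}, and we deduce the results on list decoding.

\section{Linear systems for lists of codewords}\label{sec2}

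Throughout the paper $\cC\subseteq(\F^N)^t$ is a code of dimension $k$, $n=t\eta$ and $1\le\ell\le L$. Subspaces of $\cC^\ell$ and of $\F^\ell$ are $\F$-subspaces. For $\kappa=(\kappa^1,\ldots,\kappa^\ell)\in\cC^\ell$, let $\kappa_b$ be the $\ell\times N$ matrix whose $i$-th row is the $b$-th block of $\kappa^i$. The {\em fibre} $\Phi_b(W)\subseteq\F^\ell$ of a subset $W$ of $\cC^\ell$ is the span of the columns of all the matrices $\kappa_b$, $\kappa\in W$.

\begin{example}
{\em
Let $\cC$ be a linearized Reed--Solomon code with $k>m$. For $f$ with $f_{k-m}=\cdots=f_{k-1}=0$, let $f'$ be obtained by shifting the entries of $f$ by $m$ places to the right. Then $f'_\alpha={\rm N}_{q^m/q}(\alpha)f_\alpha$. The pairs $(f,f')$ give a subspace of $\cC^2$ of dimension $k-m$ whose fibres are $t$ distinct lines. Hence a large subspace may have small fibres which vary from block to block.
}
\end{example}

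A {\em system} of order $\ell$ is a tuple $R=(R_1,\ldots,R_t)$ of $\Fq$-spaces of $\eta\times\ell$ matrices over $\Fq$. The {\em equations of block $b$}, in the unknown $\kappa\in\cC^\ell$, are
\begin{equation}\label{eq:sys}
\tr(\kappa_bX_bx)=\sum_{j=1}^\eta x_j\kappa_bg_j=0,\qquad x\in R_b,
\end{equation}
where $x_j$ is the $j$-th row of $x$ and $g_j$ is the $j$-th column of $X_b$. We denote by $K(R,X)$ the space of solutions of the equations of all blocks.

The $n$ columns of $X$ are indexed by pairs $(b,j)$. For a set $\Sigma$ of columns, let $R^\Sigma_b$ consist of those $x\in R_b$ with $x_j=0$ whenever $(b,j)\in\Sigma$. The space $K(R^\Sigma,X)$ does not depend on the columns in $\Sigma$, and $K(R,X)$ is a subspace of it of codimension at most $\ell|\Sigma|$. In particular,
\begin{equation}\label{eq:lip}
\mbox{changing $e$ columns of $X$ changes $\dim K(R,X)$ by at most $Le$.}
\end{equation}

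For a subspace $\Phi$ of $\F^\ell$, let $r(R_b,\Phi)$ be the dimension of the $\F$-span of the linear forms
\begin{equation}\label{eq:forms}
(z_1,\ldots,z_\eta)\in\Phi^\eta\longmapsto\sum_jx_jz_j,\qquad x\in R_b.
\end{equation}
Clearly $r(R_b,\Phi)\le L\eta$.

We give every $\psi\in\F^\ell$ an extra coordinate $\psi_0=0$, and we put $\kappa^0=0$. Let $0\in J\subseteq\{0,\ldots,\ell\}$ and $i\notin J$. We say that $i$ {\em depends on $J$ in $\Phi$} if every $\psi\in\Phi$ which vanishes on $J$ has $\psi_i=0$. An {\em ordered partition of length $d\ge1$} is a partition $\cP=(P_0,\ldots,P_d)$ of $\{0,\ldots,\ell\}$ into nonempty parts, with $0\in P_0$. The subspace $\Phi$ {\em separates} $\cP$ if, for every $a\ge1$, no element of $P_a$ depends on $P_0\cup\cdots\cup P_{a-1}$ in $\Phi$. Put
\[
u(R_b,\cP)=\min\{r(R_b,\Phi):\Phi\mbox{ separates }\cP\};
\]
note that $\F^\ell$ separates every $\cP$. The system $R$ is {\em $\lambda$-connected} if
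\[
\sum_{b=1}^tu(R_b,\cP)\ge\lambda d
\]
for every ordered partition $\cP$, where $d$ is its length.

\begin{remark}\label{rem:sub}
{\em
Passing from $R$ to $R^\Sigma$ lowers $\sum_b\dim R_b$ by at most $L|\Sigma|$. So $R^\Sigma$ is $(\lambda-L|\Sigma|)$-connected if $R$ is $\lambda$-connected.
}
\end{remark}

\begin{proposition}\label{prop:list}
Let $\lambda>0$. Suppose that distinct $c^0,\ldots,c^\ell\in\cC$ and $y\in(\F^\eta)^t$ satisfy
\[
\sum_{i=0}^\ell\wt(c^iX-y)\le\ell(n-\lambda).
\]
Then there is a $\lambda$-connected system $R$, of order at most $\ell$, with $K(R,X)\ne0$.
\end{proposition}

\begin{proof}
Let $A_b^i=\{x\in\Fq^\eta:(c^i_bX_b-y_b)x=0\}$. For $J\subseteq\{0,\ldots,\ell\}$ put $A_b^J=\sum_{i\in J}A_b^i$ and
\[
w(J)=\sum_b\Bigl(\sum_{i\in J}\dim A_b^i-\dim A_b^J\Bigr).
\]
The hypothesis gives $w(\{0,\ldots,\ell\})\ge(\ell+1)n-\ell(n-\lambda)-n=\lambda\ell$. Choose a minimal set $I$ with $|I|\ge2$ and $w(I)\ge\lambda(|I|-1)$. After discarding the other codewords and renumbering, we may assume $I=\{0,\ldots,\ell\}$. Every nonempty proper subset $J$ of $I$ has $w(J)\le\lambda(|J|-1)$. Hence every ordered partition $\cP$ satisfies
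\begin{equation}\label{eq:cut}
\sum_b\Bigl(\sum_{a=0}^d\dim A_b^{P_a}-\dim A_b^I\Bigr)=w(I)-\sum_aw(P_a)\ge\lambda d.
\end{equation}

Let $R_b$ consist of the matrices with columns $x^1,\ldots,x^\ell$ such that $x^i\in A^i_b$ and $x^1+\cdots+x^\ell\in A^0_b$. The nonzero tuple $\kappa^i=c^i-c^0$ lies in $K(R,X)$, since
\[
\tr(\kappa_bX_bx)=\sum_{i\ge1}(c^i_bX_b-y_b)x^i-(c^0_bX_b-y_b)\sum_{i\ge1}x^i=0.
\]

Assume that $\Phi$ separates $\cP$. By (\ref{eq:cut}) it suffices to show that $r(R_b,\Phi)\ge\sum_a\dim A_b^{P_a}-\dim A_b^I$. Dimensions do not change under field extension, so we extend the scalars to the algebraic closure of $\F$. Let $p_i$ be the linear form $(s,\psi)\mapsto s+\psi_i$ on $\F\oplus\Phi$, and let $E_a$ be the span of the tensors $p_i\otimes x$ with $i\in P_0\cup\cdots\cup P_a$ and $x\in A^i_b$.

Evaluation at $(1,0)$ maps $E_d$ onto the span of $A^I_b$, and its kernel is the span of the forms (\ref{eq:forms}). Thus $\dim E_d=\dim A_b^I+r(R_b,\Phi)$. The same evaluation gives $\dim E_0\ge\dim A_b^{P_0}$. For $a\ge1$, as the field is infinite, some $\psi\in\Phi$ vanishes on $P_0\cup\cdots\cup P_{a-1}$ and at no element of $P_a$. Evaluation at $(0,\psi)$ kills $E_{a-1}$ and maps $E_a$ onto the span of $A_b^{P_a}$. Therefore $\dim E_a-\dim E_{a-1}\ge\dim A_b^{P_a}$, and the assertion follows by summing over $a$.
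\end{proof}

\section{Puncturing a single block}\label{sec3}

A minor which is nonzero as a polynomial may vanish at every point over a small field. The next lemma avoids minors, and so it holds for every $q$.

\begin{lemma}\label{lem:onto}
Let $W$ be a finite-dimensional $\F$-space. Let $T(g):W\to\F^r$ be an $\F$-linear map which depends $\Fq$-linearly on a uniformly random $g\in\Fq^N$. Assume that
\[
\Pr[\varphi(T(g)W')=0]\le q^{-D}
\]
for every subspace $W'$ of $W$ of codimension at most $r^2$ and every nonzero linear form $\varphi$ on $\F^r$. Then, for every fixed linear map $T_0:W\to\F^r$, the map $T_0+T(g)$ is onto except with probability at most $2q^{-D/2^r}$.
\end{lemma}

\begin{proof}
Put $S(g)=T_0+T(g)$. For $0\le a\le r$, let $\theta_a$ be the maximum of $\Pr[\dim S(g)W'<a]$ over the subspaces $W'$ of codimension at most $(r-a)r$. We claim that $\theta_{a+1}^2\le\theta_a+q^{-D}$ for $a<r$. Since $\theta_0=0$, this yields $\theta_a\le2q^{-D/2^a}$ by induction.

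Let $W'$ attain the maximum in $\theta_{a+1}$, and let $g,h$ be independent and uniform. Then $h$ and $h+g$ are independent as well. So with probability $\theta_{a+1}^2$ both $S(h)W'$ and $S(h+g)W'$ have dimension at most $a$. The space $W''=W'\cap\ker T(g)$ has codimension at most $(r-a)r$ and does not depend on $h$. Hence $\dim S(h)W''\ge a$ except with probability at most $\theta_a$.

When all three inequalities hold, we have
\[
S(h)W'=S(h)W''=S(h+g)W''=S(h+g)W',
\]
and so $T(g)W'\subseteq S(h)W'$. The right-hand side is a proper subspace of $\F^r$ which does not depend on $g$. This has probability at most $q^{-D}$, and the claim follows.
\end{proof}

Fix a block $b$, a subspace $W$ of $\cC^\ell$ and a subspace $\Phi\supseteq\Phi_b(W)$. Let $\bar R_j$ consist of the forms in the span of (\ref{eq:forms}) which do not involve $z_{j+1},\ldots,z_\eta$. Let $W_j$ be the space of all $\kappa\in W$ such that every form in $\bar R_j$ vanishes at $(\kappa_bg_1,\ldots,\kappa_bg_\eta)$. Then $W_j$ depends only on the columns $g_1,\ldots,g_j$, and $W_\eta$ is the space of solutions of (\ref{eq:sys}) in $W$.

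The numbers $r_j=\dim\bar R_j-\dim\bar R_{j-1}$ are at most $\ell$, and their sum is $r(R_b,\Phi)$. We say that column $j$ {\em fails} for $(W,\Phi,R_b)$ if $\dim W_{j-1}-\dim W_j<r_j$. If $f$ columns fail, then
\begin{equation}\label{eq:fail}
\dim W-\dim W_\eta\ge r(R_b,\Phi)-Lf.
\end{equation}

\begin{lemma}\label{lem:col}
Fix $g_1,\ldots,g_{j-1}$. Suppose that $W_{j-1}$ has a subspace $W'$ with the following property: for every $W''\subseteq W'$ of codimension at most $L^2$ and every nonzero linear form $\varphi$ on $\Phi$, the space
\[
\{g\in\Fq^N:\varphi(\kappa_bg)=0\mbox{ for all }\kappa\in W''\}
\]
has codimension at least $D$. Then column $j$ fails with probability at most $2q^{-D/2^L}$.
\end{lemma}

\begin{proof}
Choose $r_j$ forms in $\bar R_j$ which are independent modulo $\bar R_{j-1}$. Their $z_j$-parts $\varphi_1,\ldots,\varphi_{r_j}$ are independent forms on $\Phi$. The chosen forms define a map $T_0+T(g_j):W'\to\F^{r_j}$, where $T_0$ is fixed and $T(g)\kappa=(\varphi_a(\kappa_bg))_a$. If this map is onto, then column $j$ does not fail. Now apply Lemma \ref{lem:onto}.
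\end{proof}

We obtain subspaces with this property by a construction of Harder--Narasimhan type. Fix a positive integer $\Lambda$. For a set $B$ of blocks and a subspace $W$ of $\cC^\ell$, put
\[
f_B(W)=\dim W-\Lambda\sum_{b\in B}\dim\Phi_b(W).
\]

\begin{lemma}\label{lem:max}
For every subspace $K$ of $\cC^\ell$, there is a largest subspace $M(K,B)$ among the subspaces of $K$ which maximize $f_B$. Moreover:
\begin{itemize}
\item[i)] $\dim M(K,B)\ge\dim K-\Lambda L|B|$;
\item[ii)] every subspace of $M(K,B)$ of codimension less than $\Lambda$ has the same fibres as $M(K,B)$ at the blocks of $B$;
\item[iii)] if $K\subseteq K'$ and $B\supseteq B'$, then $M(K,B)\subseteq M(K',B')$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Phi_b(W+W')=\Phi_b(W)+\Phi_b(W')$ and $\Phi_b(W\cap W')\subseteq\Phi_b(W)\cap\Phi_b(W')$. Therefore
\begin{equation}\label{eq:super}
f_B(W+W')+f_B(W\cap W')\ge f_B(W)+f_B(W'),
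\end{equation}
and a sum of maximizers is a maximizer. Write $M=M(K,B)$. Part i) follows from $\dim M\ge f_B(M)\ge f_B(K)$. A subspace violating ii) would have a larger value of $f_B$ than $M$.

For iii), put $M'=M(K',B')$. We have $f_B(M)\ge f_B(M\cap M')$. The fibres of $M$ contain those of $M\cap M'$, so also $f_{B'}(M)\ge f_{B'}(M\cap M')$. Now (\ref{eq:super}) gives $f_{B'}(M+M')\ge f_{B'}(M')$, whence $M\subseteq M'$.
\end{proof}

\begin{proposition}\label{prop:block}
Let $D$ be a positive integer with $\theta=2q^{-D/2^L}\le1$, and let $\Lambda\ge D+L\eta+L^2$. Let $M=M(K,B)$, where $K$ is fixed and $b\in B$, and let $\sigma>0$. For random $X_b$, the probability that the equations of block $b$ have rank less than $r(R_b,\Phi_b(M))-L\sigma$ on $M$ is at most $2^\eta\theta^{\sigma}$.
\end{proposition}

\begin{proof}
Take $W=M$ and $\Phi=\Phi_b(M)$. We check the hypothesis of Lemma \ref{lem:col} for $W'=W_{j-1}$. Each $W''$ has codimension at most $L\eta+L^2$ in $M$. The linear forms $z\mapsto\varphi(\kappa_bz)$ on $\F^N$, with $\kappa\in W''$, make up an $\F$-space of dimension at least $D$. Otherwise the elements of $W''$ giving the zero form would have codimension less than $\Lambda$ in $M$ and fibre inside $\ker\varphi$, against Lemma \ref{lem:max} ii). The common kernel of these forms has dimension at most $N-D$ over $\F$. So its intersection with $\Fq^N$ has dimension at most $N-D$ over $\Fq$.

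Thus each column fails with probability at most $\theta$, whatever the earlier columns are. By (\ref{eq:fail}), the event in the statement requires more than $\sigma$ failures, and there are at most $2^\eta$ sets of columns.
\end{proof}

\section{The solution space of a connected system}\label{sec4}

From now on $0<\eps\le1$ and
\begin{equation}\label{eq:const}
\mu=\frac{\eps}{8L},\qquad\Delta=\left\lceil\frac{6\cdot2^LL^3}{\mu^2}\right\rceil,\qquad\delta=\frac{\mu^3}{2^{L+10}L^3\Delta}.
\end{equation}
In this section and in Proposition \ref{prop:zero} we assume:
\begin{itemize}
\item[(H)] $n\ge1/\delta$, and every nonzero codeword of $\cC$ has rank at least $\eta/\delta$ in all but at most $\delta t$ of its blocks.
\end{itemize}
Put $D=\Delta\eta$, $\theta=2q^{-D/2^L}$ and $E=10L^3/\mu$. Since $2\mu\Delta/2^L\ge E+2+1/\mu$ and $q^{-1/\mu}\le\mu$, we have
\begin{equation}\label{eq:theta}
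\theta\le\mu q^{-E\eta},\qquad2^\eta\theta^{2\mu\eta}\le\mu q^{-E\eta^2}.
\end{equation}

We fix a $(k+\eps n/2)$-connected system $R$ and write $K=K(R,X)$. Our aim is the inequality
\begin{equation}\label{eq:aim}
\Pr[\dim K\ge\mu n]\le q^{-5L^2\eta n}.
\end{equation}
The following lemma reduces it to a statement about a few columns at a time.

\begin{lemma}\label{lem:level}
Let $e\ge1$. Suppose that an auxiliary random experiment, independent of $X$, selects a set $G$ of $e$ columns and a set $\cE$ of values of $X$, in such a way that:
\begin{itemize}
\item[a)] for every outcome and every value of the columns outside $G$, the probability that $X\in\cE$ is at most $\mu q^{-E\eta e}$;
\item[b)] for every $X$ with $\dim K\ge\mu n/2$, the probability over the experiment that $X\in\cE$ is at least $\mu$.
\end{itemize}
Then (\ref{eq:aim}) holds.
\end{lemma}

\begin{proof}
Let $s\ge\mu n/2$ and fix an outcome. Consider the event that some replacement of the columns in $G$ makes $\dim K\ge s$. It depends only on the columns outside $G$, and by (\ref{eq:lip}) it implies $\dim K\ge s-Le$. By a),
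\[
\Pr[\dim K\ge s\mbox{ and }X\in\cE]\le\mu q^{-E\eta e}\Pr[\dim K\ge s-Le].
\]
Averaging over the experiment and using b), we get
\[
\Pr[\dim K\ge s]\le q^{-E\eta e}\Pr[\dim K\ge s-Le].
\]
Starting from $s=\mu n$, this can be applied at least $\mu n/(2Le)$ times. As $E\mu/(2L)=5L^2$, the result follows.
\end{proof}

\begin{theorem}\label{th:many}
If $t\ge1/\delta$, then (\ref{eq:aim}) holds.
\end{theorem}

\begin{proof}
Take $\Lambda=2\Delta\eta$, which is at least $D+L\eta+L^2$. For sets $B\subseteq Z$ of blocks, let $K_Z$ be the space of solutions of the equations of the blocks outside $Z$, and put $M[Z,B]=M(K_Z,B)$. Set
\[
\gamma=\frac{\mu}{16\Delta L},\qquad\nu=\frac{\gamma\mu}{16L},\qquad H=\lceil\gamma t\rceil,\qquad h=\lceil\nu t\rceil.
\]
Since $\nu t\ge1$, we have $h\le2\nu t$ and $h\le H\le2\gamma t$.

The experiment is as follows. Order the blocks uniformly at random. Independently, choose $\beta$ uniformly in $\{h,\ldots,h+H-1\}$ and $z$ uniformly in $\{h+H,\ldots,h+2H-1\}$. Let $B_0\subseteq B\subseteq Z$ consist of the first $h$, $\beta$ and $z$ blocks, and let $b$ be the $(z+1)$-th block. Given $(B_0,B,Z)$, the block $b$ is uniform outside $Z$. Put
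\[
M=M[Z,B],\qquad M_b=M[Z\cup\{b\},B\cup\{b\}].
\]
Call $b$ {\em faulty} if the equations of block $b$ have rank less than $r(R_b,\Phi_b(M_b))-\eps\eta/4$ on $M_b$. Let $G$ be the set of columns of $X_b$, and let $\cE$ be the event that $b$ is faulty. The space $M_b$ does not depend on $X_b$. So Proposition \ref{prop:block}, with $\sigma=2\mu\eta$, and (\ref{eq:theta}) give condition a) of Lemma \ref{lem:level} with $e=\eta$.

To prove b), fix $X$ with $\dim K\ge\mu n/2$. All probabilities now refer to the experiment.

We first attach an ordered partition to $(B_0,B,Z)$. Call a pair $(J,i)$ {\em heavy} if $i$ depends on $J$ in $\Phi_{b'}(M)$ for more than $\delta t$ blocks $b'\in B_0$. To {\em close} a set $J$ means to add elements $i$ with $(J,i)$ heavy, one at a time and always the least one, until there are none left. Let $J_0$ be obtained by closing $\{0\}$. As long as $J_{a-1}\ne\{0,\ldots,\ell\}$, let $i_a$ be the least element outside $J_{a-1}$, and obtain $J_a$ by closing $J_{a-1}\cup\{i_a\}$. Let $J_d$ be the last set, and put
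\[
V=\{\kappa\in\cC^\ell:\Phi_{b'}(\{\kappa\})\subseteq\Phi_{b'}(M)\mbox{ for all }b'\in B_0\}.
\]
Suppose that $\kappa\in V$, that $\kappa^j=0$ for all $j\in J$, and that $(J,i)$ is heavy. Then $\kappa^i$ vanishes on more than $\delta t$ blocks, so $\kappa^i=0$ by (H). Hence $\kappa\mapsto(\kappa^{i_1},\ldots,\kappa^{i_d})$ is injective on $V$, and
\begin{equation}\label{eq:V}
\dim V\le kd.
\end{equation}
We have $\Lambda L|B|<2\Delta\eta L\cdot4\gamma t=\mu n/2$. By Lemma \ref{lem:max} i), $M\ne0$. Since $M\subseteq V$, it follows that $d\ge1$. Thus $P_0=J_0$ and $P_a=J_a\setminus J_{a-1}$ form an ordered partition $\cP$ of length $d$.

Call $b$ {\em good} if both of the following hold:
\begin{itemize}
\item[(G1)] $\Phi_{b'}(M_b)=\Phi_{b'}(M)$ for all $b'\in B_0$;
\item[(G2)] $\Phi_b(M_b)$ separates $\cP$.
\end{itemize}
We show that $b$ is good with probability at least $1-3\mu/4$.

Fix the ordering and $\beta$. By Lemma \ref{lem:max} iii), $M[Z,B]$ increases with $z$. The sum of the dimensions of its fibres on $B_0$ lies between $0$ and $hL$. So these fibres change at no more than $hL$ of the steps from $z$ to $z+1$. Hence $M$ and $M[Z\cup\{b\},B]$ have the same fibres on $B_0$, except with probability at most $hL/H$.

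Next condition on $B_0$ and $Z^+=Z\cup\{b\}$. The pair $(B,b)$ is distributed like the first $\beta$ elements and the $(\beta+1)$-th element of a random ordering of $Z^+$ which begins with $B_0$. Along such an ordering $M[Z^+,B]$ decreases with $\beta$. By the same count, $M[Z^+,B]$ and $M_b$ have the same fibres on $B_0$, except with probability at most $hL/H$. Therefore (G1) is false with probability at most $2hL/H\le\mu/4$.

Suppose that (G1) holds and (G2) does not. Then there are $J=J_{a-1}$ and $i\in P_a$ such that $i$ depends on $J$ in $\Phi_b(M_b)$. The pair $(J,i)$ is not heavy. By (G1), the set
\[
\{b'\in B_0\cup\{b\}:i\mbox{ depends on }J\mbox{ in }\Phi_{b'}(M_b)\}
\]
has at most $\delta t+1$ elements, and it contains $b$. For a fixed pair $(J,i)$, this set is determined by $B_0\cup\{b\}$, $B\cup\{b\}$ and $Z^+$. Given these three sets, $b$ is uniform in $B_0\cup\{b\}$. There are at most $L2^L$ pairs, so the present case has probability at most
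\[
L2^L\,\frac{\delta t+1}{h+1}\le\frac{2L2^L\delta}{\nu}=\frac\mu2.
\]
This proves the estimate for good blocks.

Finally, fix $(B_0,B,Z)$ and let $Y$ be the set of all $b\notin Z$ which are good and not faulty. For $b\in Y$, the space $M_b$ lies in $V$ by (G1), and it satisfies the equations of every other block in $Y$. Consider the linear map on $V$ which evaluates the equations of all the blocks in $Y$. Its image contains the direct sum of the images of the spaces $M_b$. By (G2) and (\ref{eq:V}),
\[
\sum_{b\in Y}\bigl(u(R_b,\cP)-\eps\eta/4\bigr)\le kd.
\]
On the other hand, $\sum_{b=1}^tu(R_b,\cP)\ge kd+\eps n/2$, and each term is at most $L\eta$. Hence $t-|Y|\ge\eps t/(4L)=2\mu t$. We also have $|Z|\le6\gamma t\le\mu t/4$. Taking expectations, we obtain
\[
\Pr[b\mbox{ is faulty}]\ge2\mu-\mu/4-3\mu/4=\mu.
\]
This is condition b), and Lemma \ref{lem:level} applies.
\end{proof}

When there are few blocks, the fibres do not vary with the block, and we may remove single columns instead of blocks.

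\begin{theorem}\label{th:few}
If $t<1/\delta$, then (\ref{eq:aim}) holds.
\end{theorem}

\begin{proof}
By (H), every nonzero codeword has rank at least $\eta/\delta\ge D$ in every block. So the annihilator of $\Phi_b(W)$ consists of the $\varphi\in\F^\ell$ with $\sum_i\varphi_i\kappa^i=0$ for all $\kappa\in W$. In particular $\Phi_b(W)$ does not depend on $b$. The largest subspace $V(\Phi)$ of $\cC^\ell$ with fibre inside $\Phi$ has dimension $k\dim\Phi$.

Take $\Lambda=3L^2$. For a set $\Sigma$ of columns, put $M_\Sigma=M(K(R^\Sigma,X),\{1\})$ and let $\Phi_\Sigma$ be its fibre. Given $\Sigma$ and $\Phi$, let $W^{(b)}$ be the space of those elements of $V(\Phi)$ which solve the equations of $R^\Sigma$ in the blocks $1,\ldots,b-1$. We say that the column $(b,j)$ {\em fails for} $(\Sigma,\Phi)$ if it fails for $(W^{(b)},\Phi,R_b^\Sigma)$.

Order the $n$ columns uniformly at random and choose $z$ uniformly in $\{0,\ldots,H-1\}$, where $H=\lceil\mu n\rceil$. Let $\Sigma$ consist of the first $z$ columns, let $\xi=(b,j)$ be the next one, and put $\Sigma^+=\Sigma\cup\{\xi\}$. Let $G=\{\xi\}$, and let $\cE$ be the event that $\xi$ fails for $(\Sigma,\Phi_{\Sigma^+})$.

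Fix the columns other than $\xi$. They determine $M_{\Sigma^+}$, $\Phi=\Phi_{\Sigma^+}$ and $W^{(b)}_{j-1}$. For any value of the column $\xi$, the last space contains $M_{\Sigma^+}\cap K(R^\Sigma,X)$. So $W'=M_{\Sigma^+}\cap W^{(b)}_{j-1}$ has codimension at most $L$ in $M_{\Sigma^+}$. By Lemma \ref{lem:max} ii), every $W''\subseteq W'$ of codimension at most $L^2$ has fibre $\Phi$. Hence a nonzero form $\varphi$ on $\Phi$, extended to $\F^\ell$, yields a nonzero codeword $\sum_i\varphi_i\kappa^i$ with $\kappa\in W''$. Its $b$-th block has rank at least $D$. Lemma \ref{lem:col} and (\ref{eq:theta}) now give condition a) with $e=1$.

Fix $X$ with $\dim K\ge\mu n/2$. As $\mu n/2>\Lambda L$, we have $d=\dim\Phi_\Sigma\ge1$. The space $\Phi_\Sigma$ separates an ordered partition of length $d$. Indeed, take a complete flag of $\Phi_\Sigma$ obtained by setting coordinates equal to zero one at a time, and put in $P_a$ the coordinates which first vanish identically at the $a$-th step. By Remark \ref{rem:sub},
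\[
\sum_br(R^\Sigma_b,\Phi_\Sigma)\ge kd+3\eps n/8.
\]
Since $\dim V(\Phi_\Sigma)=kd$, inequality (\ref{eq:fail}) shows that at least $3\mu n$ columns fail for $(\Sigma,\Phi_\Sigma)$. None of them lies in $\Sigma$, so $\xi$ is one of them with probability at least $3\mu$.

The space $\Phi_\Sigma$ increases with $z$, by Lemma \ref{lem:max} iii). Hence $\Phi_{\Sigma^+}\ne\Phi_\Sigma$ with probability at most $L/H\le\mu$. This gives condition b), and Lemma \ref{lem:level} applies.
\end{proof}

\section{The list size of punctured MSRD codes}\label{sec5}

We first pass from few solutions to none.

\begin{proposition}\label{prop:zero}
If $R$ is $(k+\eps n)$-connected, then
\[
\Pr[K(R,X)\ne0]\le q^{-3L^2\eta n}.
\]
\end{proposition}

\begin{proof}
Put $v=\lceil2\mu n\rceil$ and $D'=\eta/(\delta L)$. Since $Lv\le\eps n/2$, the system $R^\Sigma$ is $(k+\eps n/2)$-connected whenever $|\Sigma|\le v$. Fix an ordering of the columns.

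Let $0\ne\kappa\in K(R,X)$. Start with $\Sigma=\emptyset$ and scan the columns in order. Add $(b,j)$ to $\Sigma$ if some $x$ in the current space $R_b^\Sigma$ has $\rk(x_j\kappa_b)\ge D'$. Stop when $|\Sigma|=v$. We claim that this size is reached.

Assume not, and let $\Sigma$ be the final set. Every row $\varphi$ of every matrix in $R_b^\Sigma$ then satisfies $\rk(\varphi\kappa_b)<D'$. These rows span a space with a basis of at most $L$ of them. Hence
\[
U_b=\{g\in\Fq^N:\varphi\kappa_bg=0\mbox{ for all these rows }\varphi\}
\]
has codimension less than $\eta/\delta$. Let $\Phi$ be the $\F$-span of $\kappa_bU_b$, so that $r(R_b^\Sigma,\Phi)=0$.

Let $P_0=\{i:\kappa^i=0\}$ and let $P_1$ be its complement. By (H), for all but at most $L\delta t$ blocks $b$, each $\kappa^i$ with $i\in P_1$ has rank at least $\eta/\delta$ in block $b$. Such a block of $\kappa^i$ does not annihilate $U_b$. So for these $b$ the space $\Phi$ separates $\cP=(P_0,P_1)$. It follows that $\sum_bu(R_b^\Sigma,\cP)\le L^2\delta n<\eps n/2$, a contradiction. The claim is proved.

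Now fix a set $\Sigma=\{\xi_1<\cdots<\xi_v\}$. Put $\Sigma_a=\{\xi_1,\ldots,\xi_a\}$ and $K_a=K(R^{\Sigma_a},X)$, so that $K_0\subseteq K_1\subseteq\cdots\subseteq K_v$. Write $\xi_a=(b,j)$. We say that step $a$ {\em stalls} if $K_{a-1}=K_a$ and there are $\kappa'\in K_a$ and $x\in R_b^{\Sigma_{a-1}}$ with $\rk(x_j\kappa'_b)\ge D'$.

Reveal first the columns outside $\Sigma$, and then $\xi_v,\ldots,\xi_1$. Just before $\xi_a$ is revealed, $K_a$ is known and we may select $\kappa'$ and $x$, if they exist. A stall requires $\tr(\kappa'_bX_bx)=0$. This equation does not involve $\xi_1,\ldots,\xi_{a-1}$, and it prescribes the value of $x_j\kappa'_bg_j$. So step $a$ stalls with conditional probability at most $q^{-D'}$, and its outcome is known once $\xi_a$ is revealed. Thus at least $v/2$ steps stall with probability at most $2^vq^{-D'v/2}$.

For the set $\Sigma$ produced by a nonzero $\kappa$, every step with $K_{a-1}=K_a$ stalls. Therefore either $\dim K_v\ge\mu n$, or at least $v/2$ steps stall. The first event is bounded by Theorems \ref{th:many} and \ref{th:few}, applied to $R^\Sigma$. There are at most $2^n$ sets $\Sigma$, and $D'v/2\ge\mu\eta n/(\delta L)\ge6L^2\eta n$. We conclude that
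\[
\Pr[K(R,X)\ne0]\le2^n\bigl(q^{-5L^2\eta n}+2^nq^{-6L^2\eta n}\bigr)\le q^{-3L^2\eta n}.\qedhere
\]
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
Let $L\ge1$ and $0<\eps\le1$, and let $\delta=\delta(L,\eps)$ be given by (\ref{eq:const}). Let $q$ be any prime power, and let $t,\eta\ge1$ with $n=t\eta\ge1/\delta$. Let $\cC\subseteq(\F^N)^t$ be a code of dimension $k\le(1-\eps)n$ whose nonzero codewords have rank at least $\eta/\delta$ in all but at most $\delta t$ blocks. Then, with probability at least $1-q^{-\eta n}$, a random puncturing $X$ satisfies
\[
\sum_{i=0}^\ell\wt(c^iX-y)>\ell(n-k-\eps n)
\]
for all $1\le\ell\le L$, all distinct $c^0,\ldots,c^\ell\in\cC$ and all $y\in(\F^\eta)^t$. In that case $\cC X$ has dimension $k$ and is $\bigl(\frac L{L+1}(1-k/n-\eps),L\bigr)$-list decodable.
\end{theorem}

\begin{proof}
Suppose that the inequality is violated. By Proposition \ref{prop:list}, some $(k+\eps n)$-connected system $R$ of order at most $L$ has $K(R,X)\ne0$. A space of dimension $\eta\ell$ over $\Fq$ has at most $q^{\eta^2\ell^2}$ subspaces. So the number of systems is at most $Lq^{L^2\eta n}\le q^{2L^2\eta n}$, and Proposition \ref{prop:zero} gives the bound on the probability. The case $\ell=1$ shows that $c\mapsto cX$ is injective, and the case $\ell=L$ gives the list size.
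\end{proof}

\begin{corollary}\label{cor:msrd}
Let $n\ge1/\delta$, $N\ge2\eta/\delta$ and $k\le(1-\eps)n$. The conclusion of Theorem \ref{th:main} holds for every MSRD code of dimension $k$ in $(\F^N)^t$. More generally, it holds for every code of dimension $k$ and minimum distance at least $(1-\delta/2)tN$.
\end{corollary}

\begin{proof}
A word with more than $\delta t$ blocks of rank less than $\eta/\delta$ has weight less than $tN-\delta t(N-\eta/\delta)\le(1-\delta/2)tN$. This proves the second assertion. The first follows, since $k\le n\le\delta tN/2$.
\end{proof}

\begin{remark}
{\em
The constant satisfies $1/\delta=O(4^LL^{11}\eps^{-5})$. For Gabidulin codes the dependence on $\eps$ in \cite{yz} is polynomial, and we do not know whether the factor $4^L$ can be removed in general. Our results bound the size of the lists. They do not provide an efficient algorithm for finding them.
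}
\end{remark}

\begin{corollary}
Let $0<\eps\le1$, $L=\lceil1/\eps\rceil$ and $\delta=\delta(L,\eps)$. Let $q>t$, $n=t\eta\ge1/\delta$, $m\ge2\eta/\delta$ and $k\le(1-2\eps)n$. Fix any $\alpha_1,\ldots,\alpha_t\in\F^*$ with distinct norms over $\Fq$, and choose $\eta$ evaluation points for each block independently and uniformly in $\F$. With probability at least $1-q^{-\eta n}-q^{1+\eta-m}$, the result is a linearized Reed--Solomon code of dimension $k$ which is $(1-k/n-2\eps,L)$-list decodable.
\end{corollary}

\begin{proof}
Let $\cC$ be the linearized Reed--Solomon code with $N=m$ whose evaluation points form an $\Fq$-basis of $\F$ in each block. It is MSRD by \cite{mp}. The maps $f_{\alpha_b}$ are $\Fq$-linear, so the code in the statement is a random puncturing of $\cC$. Corollary \ref{cor:msrd} applies, and $\frac L{L+1}(1-k/n-\eps)\ge1-k/n-2\eps$. The points of a given block are $\Fq$-dependent with probability at most $q^{\eta-m}$, and there are fewer than $q$ blocks.
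\end{proof}

\begin{thebibliography}{99}

\bibitem{agl} O. Alrabiah, V. Guruswami, R. Li, Randomly punctured Reed--Solomon codes achieve list-decoding capacity over linear-sized fields, {\em Proceedings STOC 2024}.

\bibitem{bgm} J. Brakensiek, S. Gopi, V. Makam, Generic Reed--Solomon codes achieve list-decoding capacity, {\em Proceedings STOC 2023}.

\bibitem{cz} Y. Chen, Z. Zhang, Explicit folded Reed--Solomon and multiplicity codes achieve relaxed generalized Singleton bounds, {\em Proceedings STOC 2025}.

\bibitem{glstw} Z. Guo, R. Li, C. Shangguan, I. Tamo, M. Wootters, Improved list-decodability and list-recoverability of Reed--Solomon codes via tree packings, {\em SIAM J. Comput.} {\bf 53} (2024).

\bibitem{gxyz} Z. Guo, C. Xing, C. Yuan, Z. Zhang, Random Gabidulin codes achieve list decoding capacity in the rank metric, {\em Proceedings FOCS 2024}.

\bibitem{gz} Z. Guo, Z. Zhang, Randomly punctured Reed--Solomon codes achieve the list decoding capacity over polynomial-size alphabets, {\em Proceedings FOCS 2023}.

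\bibitem{hb} F. H\"ormann, H. Bartz, Interpolation-based decoding of folded variants of linearized and skew Reed--Solomon codes, {\em Des. Codes Cryptogr.} {\bf 92} (2024).

\bibitem{lms} M. Levi, J. Mosheiff, N. Shagrithaya, Random Reed--Solomon codes and random linear codes are locally equivalent, arXiv:2406.02238.

\bibitem{mp} U. Mart\'\i nez-Pe\~nas, Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring, {\em J. Algebra} {\bf 504} (2018), 587--612.

\bibitem{mk1} U. Mart\'\i nez-Pe\~nas, F.R. Kschischang, Reliable and secure multishot network coding using linearized Reed--Solomon codes, {\em IEEE Trans. Inform. Theory} {\bf 65} (2019), 4785--4803.

\bibitem{mk2} U. Mart\'\i nez-Pe\~nas, F.R. Kschischang, Universal and dynamic locally repairable codes with maximal recoverability via sum-rank codes, {\em IEEE Trans. Inform. Theory} {\bf 65} (2019), 7790--7805.

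\bibitem{pr} S. Puchinger, J. Rosenkilde, Bounds on list decoding of linearized Reed--Solomon codes, {\em Proceedings ISIT 2021}.

\bibitem{ugm} {\em Random puncturings of MRD codes and the Ultimate GM-MRD conjecture}, arXiv:2612.18372.

\bibitem{rw} N. Raviv, A. Wachter-Zeh, Some Gabidulin codes cannot be list decoded efficiently at any radius, {\em IEEE Trans. Inform. Theory} {\bf 62} (2016), 1605--1615.

\bibitem{syz} K. Shang, C. Yuan, R. Zhu, Explicit list-decodable linearized Reed--Solomon and folded linearized Reed--Solomon subcodes, arXiv:2602.05462.

\bibitem{st} C. Shangguan, I. Tamo, Generalized Singleton bound and list-decoding Reed--Solomon codes beyond the Johnson radius, {\em SIAM J. Comput.} {\bf 52} (2023), 684--717.

\bibitem{yz} C. Yuan, R. Zhu, Random Gabidulin codes achieve list decoding capacity over arbitrary base fields, arXiv:2612.01276.

\end{thebibliography}

\end{document}
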